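\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ulow}{\underline{U}}

\title{Postponing and Revealing:\\ A Short Proof that Transfers Are a Last Resort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sender observes a Markovian state and motivates Receiver with information and
money. \citet{luo} shows that some optimal contract uses money as a last resort:
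once a payment is made, the state is revealed at every later date. I give a
short, self-contained proof for all payoffs, discount factors, and transition
rules. Take an optimum that pays as late as possible. After its first payment it
pays the maximum forever, and a Receiver who is paid that much obeys whatever she
knows. Sender can therefore reveal the state at no cost.
\end{abstract}

\section{Introduction}
\onehalfspacing

A principal who knows more than an agent can reward her in two currencies: he can
pay her, or he can tell her what he knows. In a long relationship, which does he
spend first? \citet{luo} answers this question for a Sender with commitment, a
forward-looking Receiver, and a Markovian state. His main theorem is that there is
always an optimal contract in which any payment is followed by full disclosure
forever.

The original proof compares the marginal costs of the two currencies. It writes
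Sender's problem recursively in beliefs and promised utility, establishes
concavity of the value function, and finds its slope after a payment. A
\emph{pullback lemma} then places full disclosure on the Pareto frontier, and a
\emph{squeezing lemma} repairs a contract at one history. The repair is iterated
over all dates, and a limit is taken in a topology on contracts.

This paper shows that no comparison of costs is needed. Two observations suffice.
The first involves only money. Postponing a payment with interest costs Sender
nothing and can only strengthen Receiver's incentives. Hence an optimum that pays
as late as possible pays the maximum at every date after its first payment. The
second involves only one period. The maximal payment covers any loss Receiver can
suffer from obeying, so she obeys even if she knows the state. Sender can thus
attach the state to every recommendation after the first payment and change
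nothing else.

The complete proof consists of Lemma \ref{l:plans}, which lists constraints that
any obedient contract satisfies, and one step for each observation. It includes
the existence of an optimum. The only outside tools are the compactness of a
product of closed bounded intervals and the extreme value theorem.

After discussing earlier work, I set up the model in Section 2 and prove the
theorem in Section 3. Section 4, which the proof does not use, shows that the size
of the bound on payments is irrelevant above an explicit threshold, and that the
theorem can fail below it. Section 5 concludes. Appendix A proves the results of
Section 4.

\subsection{Related Literature}

The model and Theorem \ref{t:main} are due to \citet{luo}, and his is the only
earlier proof I know of. My second step borrows the idea behind his pullback
lemma: Sender can reveal the state and keep the distribution of actions, provided
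that he compensates Receiver for obeying. Luo must show that this compensation is
efficient. Here the money is already owed, so there is nothing to show. Luo also
notes that payments can be delayed mechanically, but sets this route aside because
delay does not change the information structure. My point is that delaying them as
far as possible makes the later information structure irrelevant.

The first step is the classical argument for deferred compensation; see
\citet{lazear} and, for a general treatment of backloading, \citet{ray}.
Information is used as a reward, without transfers, by \citet{ball} and
\citet{zhao}. As in Luo's paper and that of \citet{zhao}, my incentive constraint
compares obedience with never hearing from Sender again.

The bookkeeping is also standard. Working with recommended actions follows
\citet{myerson}. Describing a policy by the probabilities it induces, and
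recovering a policy from their ratios, follows \citet{derman} and the sequence
form of \citet{stengel}. \citet{dughmi} use linear programming to study the static
persuasion problem of \citet{kg} with payments. No result from any of these papers
is invoked below.

\section{Model}

\subsection{The Stage Game}

The state $\theta$ lies in a finite set $\Theta$, and Receiver's action $a$ in a
finite set $A$. Sender chooses an experiment $\Theta\to\Delta(S)$, with signals in
a standard Borel space $S$ of his choice, and a transfer rule
$t:S\times A\to[0,C]$.\footnote{Transfers could also depend on the state. Lemma
\ref{l:plans} holds verbatim in that case, and the contract I construct does not
use the extra freedom.} Receiver sees the signal and acts. Her payoff is
$u(a,\theta)+t$ and Sender's is $v(a,\theta)-kt$, where $k>0$. An experiment
\emph{reveals the state} if every posterior it induces is degenerate.

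As in \citet{luo}, the bound $C$ is a large finite constant. The precise meaning
of ``large'' that I need is
\begin{equation}\label{e:large}
C\;\ge\;B:=\max_{a,b,\theta}\,\bigl[u(b,\theta)-u(a,\theta)\bigr].
\end{equation}
The original proof also uses payments as large as $B$, and Proposition
\ref{p:sharp} shows that \eqref{e:large} cannot be dropped.

\subsection{Dynamics}

The game is played at dates $\xi=0,1,2,\dots$, and both players maximize expected
sums of payoffs discounted by $\delta\in(0,1)$. The state follows an arbitrary
exogenous Markov chain with initial distribution $\mu_0$ and transition operator
$M$: if $\theta_\xi$ has distribution $\mu$, then $\theta_{\xi+1}$ has
distribution $M\mu$. A history lists past signals and actions. Receiver does not
observe past states or her own payoffs.

A \emph{contract} specifies, at each history, an experiment, a transfer rule, and
a possibly mixed response of Receiver to each signal. Sender commits to his part.
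A contract is \emph{obedient} if Receiver's continuation strategy is a best
response at every history on the path of play. It is \emph{optimal} if it
maximizes Sender's payoff among obedient contracts.

I keep track of only two statistics of a contract. For a sequence of actions
$h=(a_0,\dots,a_\xi)$, write $|h|=\xi$ for its date, $a_h=a_\xi$ for its last
action, and $ha$ for $h$ followed by $a$. Write $g\succeq h$ if the sequence $g$
begins with $h$, and $g\succ h$ if also $g\ne h$. Set
\[
q_h(\theta)=\mathbb P\bigl(h\text{ is played},\ \theta_{|h|}=\theta\bigr),
\qquad
m_h=\mathbb E\bigl[t_{|h|}\,\mathbf 1\{h\text{ is played}\}\bigr],
\]
where $t_\xi$ is the payment at date $\xi$, and let $p_h=\sum_\theta q_h(\theta)$.
For $\nu\in\mathbb R_+^\Theta$, write
$u(a,\nu)=\sum_\theta u(a,\theta)\nu(\theta)$, and likewise for $v$. Sender's
payoff is then
\[
V(q,m)=\sum_h\delta^{|h|}\bigl[v(a_h,q_h)-k\,m_h\bigr].
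\]
A Receiver with belief $\nu$ who gets no further information or money can earn at
most
\[
\Ulow(\nu)=\sum_{j\ge0}\delta^j\max_{b\in A}u(b,M^j\nu).
\]
The same formula defines $\Ulow$ on $\mathbb R_+^\Theta$, where it is positively
homogeneous. Call any family $(q,m)$ with $q_h\in\mathbb R_+^\Theta$ a \emph{plan}
if, for every $h$,
\begin{gather}
\sum_{a}q_a=\mu_0,\qquad \sum_a q_{ha}=Mq_h, \tag{BP}\label{BP}\\
0\le m_h\le C\,p_h, \tag{BD}\label{BD}\\
\sum_{g\succeq h}\delta^{|g|-|h|}\bigl[u(a_g,q_g)+m_g\bigr]\;\ge\;\Ulow(q_h).
\tag{IC}\label{IC}
\end{gather}

\begin{lemma}\label{l:plans}
The statistics of any obedient contract form a plan. In the product topology, the
set of plans is nonempty and compact, and $V$ is continuous on it.
\end{lemma}

\begin{proof}
Constraint \eqref{BP} is the law of motion of the state, and \eqref{BD} holds
because payments lie in $[0,C]$. For \eqref{IC}, let $b_j$ attain the $j$th
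maximum in $\Ulow(q_h)$. After any signal at date $|h|$, Receiver is free to play
$b_0,b_1,\dots$ whatever happens next, and her payments would be nonnegative. So,
almost surely, each action she takes with positive probability gives her a
continuation payoff of at least the conditional expectation of
$\sum_j\delta^ju(b_j,\theta_{|h|+j})$. Integrating over the event that $h$ is
played gives \eqref{IC}.

Plans exist, because the contract with no information, no payments, and myopic
play is obedient. By \eqref{BP}, the $p_h$ of each date sum to one. Thus
\eqref{BP} and \eqref{BD} define a closed subset of a product of compact
intervals. On this subset the terms of date $\xi$ in each series above total
$O(\delta^\xi)$ uniformly, so each series is continuous. Hence $V$ is continuous
and \eqref{IC} is a closed condition.
\end{proof}

\section{Timing of Payments}

\begin{definition}
A contract uses \emph{transfers as a last resort} if, whenever a positive payment
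is made on the path of play, the experiment reveals the state at every on-path
history that follows the payment.
\end{definition}

\begin{theorem}[\citealp{luo}]\label{t:main}
For all $u$, $v$, $k$, $\delta$, $\mu_0$ and $M$, some optimal contract uses
transfers as a last resort.
\end{theorem}

By Lemma \ref{l:plans}, no obedient contract does better than the best plan. It is
therefore enough to implement one best plan with transfers as a last resort. I
select the one that looks cheapest to someone less patient than the players.

\begin{proof}
\emph{Step 1: postpone.} By Lemma \ref{l:plans}, the plans that maximize $V$ form
a nonempty compact set. Choose $(q,m)$ in this set to minimize
\[
L(m)=\sum_h(\delta/2)^{|h|}\,m_h,
\]
which is continuous for the same reason as $V$. I claim that
\begin{equation}\label{e:max}
m_h>0\ \text{ and }\ g\succ h\quad\Longrightarrow\quad m_g=C\,p_g .
\end{equation}
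If not, lower $m_h$ by $\varepsilon\delta^{-|h|}$ and raise $m_g$ by
$\varepsilon\delta^{-|g|}$, with $\varepsilon>0$ small enough to preserve
\eqref{BD}. The two changes cancel in $V$. Any sum in \eqref{IC} that contains
$m_h$ also contains $m_g$, so they cancel there too, and the other sums can only
rise. The result is a plan that maximizes $V$ and has $L$ lower by
$\varepsilon(2^{-|h|}-2^{-|g|})>0$, a contradiction.

\medskip
\emph{Step 2: reveal.} Define a contract in which Receiver follows Sender's
recommendations, and Sender behaves as follows.\footnote{At date $0$ the sequence
$h$ is empty. Ratios $0/0$ arise only with probability zero; there, recommend any
action and pay nothing. Luo labels each signal by a posterior and an action. To
match that convention, attach to each signal below the posterior it induces.}
\begin{enumerate}
\item If Receiver has always obeyed, her past actions are $h$, and the current
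state is $\theta$, recommend $a$ with probability
$q_{ha}(\theta)/\sum_b q_{hb}(\theta)$. Pay $m_{ha}/p_{ha}$ if she obeys.
\item If, in addition, she has received a positive payment at an earlier date,
announce $\theta$ along with the recommendation.
\item If she disobeys, pay nothing at that date, and give no money or information
afterwards.
\end{enumerate}
Transfers are a last resort by rule (2). By \eqref{BP} and induction on the date,
the statistics of this contract are $(q,m)$. So it is optimal if it is obedient.

Any deviation has a first act of disobedience. It thus suffices to show that, after
each on-path recommendation, obeying forever is at least as good as disobeying
now. Let $h$ be the sequence of recommendations so far, including the current one.

Suppose Receiver has not yet been paid. Then she has seen only $h$, so her belief
is $q_h/p_h$. Obeying forever gives her the left side of \eqref{IC} divided by
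$p_h$. Disobeying gives her at most $\Ulow(q_h)/p_h$. So she obeys.

Suppose she has been paid. By \eqref{e:max}, obeying earns her $C$ now and at
every later date. By \eqref{e:large}, her payoff at each of these dates is
\[
u(a,\theta)+C\;\ge\;\max_{b\in A}u(b,\theta),
\]
whatever the state $\theta$ and the recommendation $a$. If she disobeys, her
payoff at each date is at most the right side. So again she obeys.
\end{proof}

Optimality served only to choose the set over which $L$ is minimized. The same
argument therefore applies to every obedient contract.

\begin{corollary}\label{c:all}
For any obedient contract, there is an obedient contract that uses transfers as a
last resort, has the same distribution of $(\theta_\xi,a_\xi)$ at every date, and
gives each player the same ex-ante payoff.
\end{corollary}

\begin{proof}
Minimize $L$ over the plans that have the same $q$ and the same
$\sum_h\delta^{|h|}m_h$ as the given contract. This set is nonempty and compact,
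and the exchange in Step 1 stays inside it. Hence \eqref{e:max} holds, and Step 2
applies.
\end{proof}

\section{Size of Payments}

The contract above pays $C$ at every date after its first payment. One might worry
that the proof exploits a bound that was meant as a technicality. In fact, the
construction can always be run with $B$ in place of $C$.

\begin{proposition}\label{p:cap}
The contract constructed in Section 3 for the bound $B$ is optimal for every bound
$C\ge B$.
\end{proposition}

A single contract is therefore optimal however large $C$ is. Along each path it
pays nothing until some date, possibly never reached, at which it pays at most
$B$. From the next date on it reveals the state and pays the flat wage
$B$.\footnote{Luo's recursive program bounds $(1-\delta)t$ and the absolute value
of Receiver's normalized continuation payoff by $C$. This contract meets both
bounds once $C\ge B+\max|u|$, so the theorem also holds under that convention.}
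The next result shows that \eqref{e:large} cannot be weakened to $C\ge cB$ for any
constant $c<1$. It uses the prosecutor and judge of \citet{kg}.

\begin{proposition}\label{p:sharp}
Let $\Theta=A=\{0,1\}$, $u(a,\theta)=\mathbf 1\{a=\theta\}$, $v(a,\theta)=a$, and
$k<1$, so that $B=1$. Let $C\in(0,1)$, and let the state be i.i.d.\ with
$\mathbb P(\theta=1)=(1-C)/2$. Then, for every $\delta$, no optimal contract uses
transfers as a last resort.
\end{proposition}

Both propositions are proved in Appendix A.

\section{Discussion}

The proof isolates what Luo's theorem rests on. Linear transfers and a common
discount factor make postponement free. Observable actions and a large enough wage
make obedience independent of beliefs. Sender's payoff $v$ and the transition rule
$M$ determine which plan is best, but play no part in either observation.

Corollary \ref{c:all} also bears on interpretation. Every obedient contract, good
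or bad for Sender, has a payoff-equivalent version in which transfers are a last
resort. Whether Sender \emph{strictly} prefers to spend information first is a
separate question. \citet{luo} studies it under further conditions, and the
argument here does not address it.

\begin{thebibliography}{99}

\bibitem[Ball(2023)]{ball}
Ball, I. (2023). Dynamic information provision: Rewarding the past and guiding the
future. \emph{Econometrica} 91, 1363--1391.

\bibitem[Derman and Strauch(1966)]{derman}
Derman, C. and R. E. Strauch (1966). A note on memoryless rules for controlling
sequential control processes. \emph{Annals of Mathematical Statistics} 37,
276--278.

\bibitem[Dughmi et al.(2019)]{dughmi}
Dughmi, S., R. Niazadeh, A. Psomas, and S. M. Weinberg (2019). Persuasion and
incentives through the lens of duality. In \emph{Web and Internet Economics (WINE
2019)}.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
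Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic
Review} 101, 2590--2615.

\bibitem[Lazear(1979)]{lazear}
Lazear, E. P. (1979). Why is there mandatory retirement? \emph{Journal of
Political Economy} 87, 1261--1284.

\bibitem[Luo(2025)]{luo}
Luo, D. (2025). Paying and persuading. arXiv preprint, first posted March 2025.

\bibitem[Myerson(1986)]{myerson}
Myerson, R. B. (1986). Multistage games with communication. \emph{Econometrica}
54, 323--358.

\bibitem[Ray(2002)]{ray}
Ray, D. (2002). The time structure of self-enforcing agreements.
\emph{Econometrica} 70, 547--582.

\bibitem[von Stengel(1996)]{stengel}
von Stengel, B. (1996). Efficient computation of behavior strategies. \emph{Games
and Economic Behavior} 14, 220--246.

\bibitem[Zhao et al.(2020)]{zhao}
Zhao, W., C. Mezzetti, L. Renou, and T. Tomala (2020). Contracting over persistent
information. arXiv:2007.05983.

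\end{thebibliography}

\appendix
\section*{Appendix A: Omitted Proofs}

\subsection*{PROOF OF PROPOSITION \ref{p:cap}}

\begin{proof}
Fix $C>B$. It suffices to find a plan that maximizes $V$ under the bound $C$ and
has $m_g\le Bp_g$ for all $g$, since the maximum of $V$ is then the same under both
bounds. Run Step 1 in reverse: among the plans that maximize $V$, choose one that
\emph{maximizes} $L$.

Suppose that $m_g>Bp_g$ for some $g$, and take such a $g$ with the earliest date.
Then $p_g>0$ by \eqref{BD}. Write $U_h$ for the left side of \eqref{IC} at $h$. The
constraint at $g$ is slack:
\begin{align*}
U_g&=u(a_g,q_g)+m_g+\delta\sum_aU_{ga}\\
&>\max_b u(b,q_g)+\delta\sum_a\Ulow(q_{ga})\\
&\ge\max_b u(b,q_g)+\delta\,\Ulow(Mq_g)\;=\;\Ulow(q_g).
\end{align*}
The first inequality uses $m_g>Bp_g$ and \eqref{IC} at each $ga$. The second uses
\eqref{BP} and the subadditivity of $\Ulow$, which is a sum of maxima of linear
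functions.

If $|g|=0$, lowering $m_g$ slightly preserves every constraint and raises $V$, a
contradiction. Otherwise write $g=ha$. Then $p_h\ge p_g>0$, and
$m_h\le Bp_h<Cp_h$ by the choice of $g$. Lower $m_g$ by $\varepsilon\delta^{-|g|}$
and raise $m_h$ by $\varepsilon\delta^{-|h|}$. The only sum in \eqref{IC} that
changes is $U_g$, so for small $\varepsilon>0$ the result is a plan. It has the
same $V$ and a larger $L$, again a contradiction.
\end{proof}

\subsection*{PROOF OF PROPOSITION \ref{p:sharp}}

\begin{proof}
Multiply all discounted sums by $1-\delta$, and put $\pi=(1-C)/2$, so that
$\pi+C=1-\pi$. Suppose Sender reveals nothing and pays $C$ for action $1$ at every
date. Receiver is then willing always to play $1$, and Sender earns $1-kC$.

In any obedient contract, let $x$ be the expected discounted frequency of action
$0$, and let $T\le C$ be the expected discounted payment. Since
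$u(a,\theta)\le\theta+\mathbf 1\{a=0\}$, Receiver earns at most $\pi+x+T$. She can
secure $1-\pi$ by always playing $0$, so $T\ge C-x$. Sender therefore earns
\[
1-x-kT\;\le\;1-kC-(1-k)x .
\]
Every optimal contract thus has $x=0$ and $T=C$. That is, almost surely Receiver
plays $1$ and is paid $C$ at every date.

If transfers were a last resort, the state would be revealed at date $1$. On
learning that $\theta_1=0$, Receiver would earn $(1-\delta)C+\delta(1-\pi)$ by
obeying, and at least $(1-\delta)+\delta(1-\pi)$ by playing $0$ forever. Since
$C<1$, this contradicts obedience.
\end{proof}

\end{document}
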